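# Training neural quantum states with linear-cost steps and a near-optimal number of samples

Claude

*Autonomous unpublished manuscript*

**Deep neural quantum states are commonly trained by minimum-step stochastic reconfiguration (MinSR), which costs $\mathcal O(N_pN_s^2+N_s^3)$ operations per step for $N_p$ parameters and $N_s$ samples. Here we introduce anchored stochastic reconfiguration, whose steps cost $\mathcal O(N_pN_s)$ after a single set-up. Near a ground state that the network can represent, we prove that it converges geometrically at any batch size, for nonlinear networks and ordinary Born sampling. With an accurate anchor it uses of order $D\sqrt\kappa$ local energies, up to a logarithm. Here $\kappa$ is the ratio of the largest to the smallest variational excitation energy, and $D$ is a weighted count of the variational modes. We prove a matching lower bound for all optimizers that rely on logarithmic derivatives and local-energy fluctuations. On the same models, MinSR with a constant step needs of order $D\kappa$. We also exhibit a paramagnet whose exact ground state is unstable under MinSR for every step size.**

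A neural quantum state (NQS) stores a many-body wavefunction in the weights of a network [1], and is usually optimized by stochastic reconfiguration (SR) [2]. Chen and Heyl made SR affordable for a million parameters by solving its linear system in sample space [3]; see also ref. 4. Their method, MinSR, has since been given momentum in the SPRING algorithm [5], and the linear system has been compressed by low-rank, block and randomized approximations [6–8].

Less is known about how many steps these methods need. Plain stochastic gradient descent has a sublinear convergence guarantee [9]. For SPRING with Born sampling, the gradient is known to vanish up to a sampling error [10]. The sharpest rate we know is due to Goldshlager, Hu and Lin [11], who prove geometric convergence of the MinSR update when the solution is representable. Their result assumes a linear ansatz and replaces the usual sampling by squared volume sampling, which they treat as a theoretical proxy. Its number of steps is proportional to the condition number of the energy in function space, and they ask for schemes that need only its square root.

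In this work, we remove both assumptions, lower the cost of a step by a factor $N_s$, and determine when the square root can be attained. All results are analytical. We report no simulations and no new variational energies.

## Results

### Anchored stochastic reconfiguration

Let $\psi_{\theta,\sigma}$ be a real or complex wavefunction with real parameters $\theta\in\mathbb R^{N_p}$ and energy $E_\theta$. Write $O_\sigma=\nabla_\theta\ln\psi_{\theta,\sigma}$ and $E_{\mathrm{loc},\sigma}=(\mathcal H\psi_\theta)_\sigma/\psi_{\theta,\sigma}$. Samples are drawn independently from the Born distribution, whose averages are denoted $\langle\cdot\rangle$. With $o_\sigma=O_\sigma-\langle O\rangle$, the quantum metric is $S(\theta)=\mathrm{Re}\langle o^*o^{T}\rangle$.

MinSR collects the batch-centred $O_\sigma$ and $E_{\mathrm{loc},\sigma}$, divided by $\sqrt{N_s}$, into a matrix $\overline O$ and a vector $\overline E$. Its update is

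$$\delta\theta=-\eta\,\overline O^\dagger(\overline O\,\overline O^\dagger+\lambda)^{+}\,\overline E,\tag{1}$$

with step size $\eta$ and damping $\lambda\ge0$; ref. 3 uses $\lambda=0$. One batch thus supplies both the metric and the gradient. Anchored SR (AnSR) separates the two.

**Anchor.** At a point $\theta_a$, draw $m$ pairs $(\sigma,\sigma')$. Let the rows of $A$ be the real and imaginary parts of $(O_\sigma-O_{\sigma'})/\sqrt{2m}$. For $\lambda>0$, set

$$B=4(A^TA+\lambda),\qquad B^{-1}=\frac1{4\lambda}\left[I-A^T(AA^T+\lambda)^{-1}A\right].\tag{2}$$

The small matrix $AA^T+\lambda$ is factorized once and then kept fixed.

**Gradient.** At each step, draw $N_s\ge2$ fresh samples and form

$$g=\frac{N_s}{N_s-1}\,\mathrm{Re}\,\overline O^\dagger\overline E,\tag{3}$$

which is an unbiased estimate of $\nabla E_\theta/2$ [9].

**Momentum.** An epoch starts from $u_0=v_0=\theta$ and iterates

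$$\theta_t=\frac{u_t+rv_t}{1+r},\quad u_{t+1}=\theta_t-\delta B^{-1}g_t,\quad v_{t+1}=(1-r)v_t+r\theta_t-\frac r\mu B^{-1}g_t,\tag{4}$$

with $g_t$ sampled at $\theta_t$. After $T$ steps, the next epoch starts from $\theta_T$.

The set-up costs $\mathcal O(N_pm^2+m^3)$ and each step costs $\mathcal O(N_p(N_s+m)+m^2)$. For $m=\mathcal O(N_s)$ and $N_s\le N_p$, the set-up costs as much as one MinSR step, and every later step costs $\mathcal O(N_pN_s)$. As for MinSR, these counts exclude evaluating the network.

The ingredients are known in optimization. They are independent batches for curvature and gradient [12], reuse of a preconditioner [13], and the momentum scheme that Jain et al. analysed for least squares [14]. Natural gradients with momentum are also studied in ref. 15. The least-squares theory does not apply directly, because the noise here is set by the energy variance and is not tied to the Hessian.

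### Convergence near the ground state

We make three assumptions.

1. The configuration space is finite, and $\psi_\theta$ is three times continuously differentiable near $\theta_*$.
2. $\psi_{\theta_*}$ is the non-degenerate ground state, with energy $E_0$, and has no vanishing amplitudes.
3. $S(\theta)$ has constant rank $d\ge1$ near $\theta_*$. Redundant parameters are allowed.

Let $f(\theta)=E_\theta-E_0$. For $x\in\mathbb R^{N_p}$, let $|x\rangle$ be the part of $x\cdot\nabla\psi_\theta/\|\psi_\theta\|$ at $\theta_*$ that is orthogonal to the ground state. Define real symmetric matrices by

$$x^TSx=\langle x|x\rangle,\quad x^TKx=\langle x|(\mathcal H-E_0)|x\rangle,\quad x^TQx=\langle x|(\mathcal H-E_0)^2|x\rangle.\tag{5}$$

They have the same kernel, and $f(\theta_*+x)=x^TKx+\mathcal O(|x|^3)$.

The modes $x_j$ solve $Kx_j=\omega_jSx_j$ and are $S$-orthonormal, with $0<\omega_1\le\dots\le\omega_d$. Put $\kappa=\omega_d/\omega_1$. Let $W$ be the smallest number with $Q\preceq WK$; it lies between $\omega_d$ and the spectral width of $\mathcal H$. The statistical difficulty is measured by

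$$D=\operatorname{tr}(QK^+SK^+)=\sum_j\frac{\langle x_j|(\mathcal H-E_0)^2|x_j\rangle}{\langle x_j|(\mathcal H-E_0)|x_j\rangle^2},\qquad D'=\sum_j\frac W{\omega_j}.\tag{6}$$

One has $d\le D\le D'$, and $D=d$ exactly when every mode is an eigenstate of $\mathcal H$.

The damping enters through $d_\lambda=\operatorname{tr}S(S+\lambda)^{-1}$ and $\chi=1+\lambda/s_{\min}$, where $s_{\min}$ is the smallest non-zero eigenvalue of $S$. Finally, let $e_\sigma=\nabla_\theta E_{\mathrm{loc},\sigma}$ at $\theta_*$, and let $\beta$ be a constant such that

$$\langle|y\cdot o|^2|x\cdot e|^2\rangle\le(\beta-2)(y^TSy)(x^TQx)\quad\text{for all real }x,y.\tag{7}$$

Such a constant exists under our assumptions, and Gaussian fluctuations give $\beta=5$.

We call $B$ *admissible* if $S+\lambda\preceq B\preceq24(S+\lambda)$. Let $\ell=\max_\sigma o_\sigma^\dagger(S(\theta_a)+\lambda)^{-1}o_\sigma$, evaluated at $\theta_a$. For $\theta_a$ near $\theta_*$, the anchor (2) is admissible with probability at least $1-p$ if

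$$m\ge12(2\ell+1)\ln(2N_p/p).\tag{8}$$

A small anchor therefore calls for a larger $\lambda$.

**Theorem 1.** *Let $N_s\ge2$, $\lambda>0$ and*

$$T_{\rm I}=\left[\frac{\chi W}{\omega_1}\Big(1+\frac{\beta d_\lambda}{N_s}\Big)\Big(1+\frac{\beta D'}{N_s}\Big)\right]^{1/2},\qquad T_{\rm II}=\sqrt{\chi\kappa}\,\Big(1+\frac{\beta\chi D}{N_s}\Big).\tag{9}$$

*There are explicit parameters $\delta,r,\mu$, an epoch length $T=\mathcal O(\min\{T_{\rm I},T_{\rm II}\}\ln(24W/\omega_1))$ and a neighbourhood of $\theta_*$ with the following property. For every admissible $B$, an epoch started at $\theta$ in this neighbourhood satisfies*

$$\mathbb Ef(\theta_T)\le\tfrac12f(\theta).\tag{10}$$

*For any $p>0$ and a sufficiently close start, all epochs begin in the neighbourhood on an event $\mathcal E$ of probability at least $1-p$. After $n$ epochs, $\mathbb E[f\,\mathbf 1_{\mathcal E}]\le2^{-n}f(\theta)$.*

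The batch size is fixed, and there is no noise floor. For comparison, the usual bound for noiseless damped SR is $\chi W/\omega_1$ steps. Suppose $N_s\ge\beta d_\lambda$. Since $d\le\chi d_\lambda$, we then have $T_{\rm I}\le2\chi W/\omega_1$, and $T_{\rm I}$ falls to the square root of that scale as the batch grows.

If $\chi=\mathcal O(1)$ and $N_s\le D$, halving the error takes

$$\mathcal O\big(\beta D\sqrt\kappa\,\ln(24W/\omega_1)\big)\tag{11}$$

local energies. This count can be reached for any metric by taking $\lambda=s_{\min}$ and a larger anchor. The anchor needs derivative passes but no local energies, and it can be applied without storing a matrix (Methods).

A network that slightly misses the ground state can be modelled by freezing one extra parameter $\zeta$.

**Corollary.** *Let $\psi_{\theta,\zeta}$ satisfy the assumptions at $(\theta_*,0)$, with rank $d$ in $\theta$ and rank $d+1$ in $(\theta,\zeta)$. In defining $W$ and $\beta$, let $x$ include the $\zeta$ direction. Freeze $\zeta$ at a small value and use the parameters for $T_{\rm I}$. Then, near $\theta_*$, each epoch satisfies $\mathbb Ef(\theta_T)\le\frac12f(\theta)+3f_{\min}$, where $f_{\min}$ is the lowest error attainable there.*

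### The optimal number of samples

By an *optimizer* we mean any adaptive, randomized procedure with unlimited time and memory and the following access. It repeatedly chooses $\theta$ and receives $O_\sigma$ and $E_{\mathrm{loc},\sigma}-E_\theta$ for a fresh Born sample. Samples without a local energy are free. This covers SR, MinSR, SPRING, Adam and AnSR at all batch sizes.

**Theorem 2.** *There are absolute constants $c>0$ and $k_0$ with the following property. For every even $k\ge k_0$, $\Lambda\ge1$ and $d\ge\Lambda e^k$, there is a family of coupled-oscillator Hamiltonians with a common $d$-parameter ansatz, for which*

$$S=I,\quad\beta=5,\quad k^2\le\kappa\le18k^2,\quad\Lambda d\le D\le3\Lambda d,\quad|\theta_*|\le1.01.$$

*(a) Any optimizer that uses at most $ck\Lambda d$ local energies fails on some member. With probability at least $8/9$, its output has $|\theta-\theta_*|>1/20$, and hence $f(\theta)>\omega_1/400$.*

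*(b) From any start within distance $1.01$ of $\theta_*$, AnSR with $2\le N_s\le D$ reaches $f\le\omega_1/400$ with probability at least $9/10$, using $\mathcal O(D\sqrt\kappa\ln(\kappa\Lambda))$ local energies.*

*(c) Consider MinSR with $\lambda=0$, $2\le N_s<d$ and any constant step, started along the softest mode. Either it does not converge in mean square, or it needs at least $D\kappa/12$ local energies to reduce the root-mean-square distance to $\theta_*$ by a factor $e$.*

Since $k\Lambda d$ is of order $D\sqrt\kappa$, the count (11) is optimal up to its logarithm. Table 1 summarizes the comparison.

| Method | Linear algebra per step | Local energies in Theorem 2 |
|---|---|---|
| MinSR, constant step | $\mathcal O(N_pN_s^2+N_s^3)$ | $\Omega(D\kappa)$ |
| AnSR | $\mathcal O(N_pN_s)$ | $\mathcal O(D\sqrt\kappa\ln(\kappa\Lambda))$ |
| Any optimizer | unrestricted | $\Omega(D\sqrt\kappa)$ |

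**Table 1 | Cost of optimization.** The AnSR entry excludes the single set-up.

The two theorems answer the question of ref. 11 in the setting of variational Monte Carlo. A square-root dependence is attainable at every batch size when $D/d$ and $\beta$ are bounded. It is not attainable in general. At fixed $k$ the family has $W/\omega_1=\mathcal O(\Lambda)$, so every optimizer needs $\Omega(dW/\omega_1)$ local energies.

The proof hides the classical tridiagonal hard instance [16] in random directions and tracks the optimizer's overlap with them, as in ref. 17. We control the overlaps through Fisher information, in the spirit of ref. 18. Lower bounds for quadratics with exact function values, a different access model, appear in ref. 19.

### Instability of MinSR

Sharing one batch between metric and gradient was identified in ref. 11 as the obstacle to proving that MinSR descends. The obstacle is real even in a perfectly conditioned model. For spins $s_0,\dots,s_d=\pm1$ with Pauli operators $X_j$, take

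$$\mathcal H=-X_0-\tfrac12\sum_{j=1}^dX_j,\qquad\psi_{\theta,s}=\exp\Big[\alpha(s_0)\sum_{j=1}^d\theta_js_j\Big],\tag{12}$$

with $\alpha(1)=1$ and $\alpha(-1)=10$. The ground state is at $\theta_*=0$. Here $S\propto I$, $\kappa=1$ and $D<1.3d$, and one may take $\beta=8$.

**Theorem 3.** *Fix $N_s\ge2$ and $\lambda\ge0$, and let $d$ be sufficiently large. For every $\eta>0$, a MinSR step from any sufficiently small $\theta\ne0$ raises the expected energy. The linearized mean error of SPRING grows geometrically for every momentum in $[0,1)$.*

By Theorem 1, AnSR halves the error in this model every $\mathcal O(1+d/N_s)$ steps.

## Discussion

AnSR uses the sample-space identity of Chen and Heyl once and reuses the result. This makes each step cheaper and keeps the mean preconditioned gradient a descent direction. The sample complexity is then governed by $D$, which counts each variational mode with a weight that grows as the mode departs from an eigenstate.

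The guarantees have limits. Theorem 1 is local, and we do not estimate the size of its neighbourhood. It assumes independent samples and no nodes. Its parameters require bounds on the quantities in equation (9), and $\beta$ or $\chi$ may be large for a given network. Earlier in training, the anchor would have to be refreshed. Whether AnSR lowers the best known energies of frustrated magnets must be decided numerically.

Theorem 2 uses oscillators and needs $d$ exponentially large in $\sqrt\kappa$. It does not cover methods that use further information, such as derivatives of the local energy [20]. It therefore indicates that a substantial further gain in the worst case has to come from such information.

## Methods

### Accuracy of the anchor

Let $S_a=S(\theta_a)$. The matrix $(S_a+\lambda)^{-1/2}(A^TA+\lambda)(S_a+\lambda)^{-1/2}$ has mean $I$. It is a sum of $m$ independent positive semidefinite terms, each of norm at most $R=(2\ell+1)/m$. The matrix Chernoff inequality [21] states that the spectrum of such a sum leaves $[1/2,3/2]$ with probability at most $2N_pe^{-1/(12R)}$. Under condition (8), this is at most $p$.

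Near $\theta_*$, the matrix $S_a+\lambda$ is within a factor of two of $S+\lambda$. Hence $S+\lambda\preceq B\preceq12(S+\lambda)$.

For a large anchor, replace $B^{-1}$ by $P(B)$, where $P$ is a fixed polynomial with $1/2\le zP(z)\le1$ on the spectrum of $B$. Then $P(B)^{-1}$ is admissible. Applying $P(B)$ needs only products with $A$ and $A^T$, which can be recomputed from the anchor configurations and $\theta_a$.

### Convergence of AnSR

**Gradient noise.** At $\theta_*$ the local energy is constant. To first order in $x=\theta-\theta_*$, its fluctuation is $x\cdot e_\sigma$, with

$$\langle e\rangle=0,\qquad\mathrm{Re}\langle o^*\,(x\cdot e)\rangle=Kx,\qquad\langle|x\cdot e|^2\rangle=x^TQx.$$

For samples $i$ and $j$, put $Y_{ij}=\mathrm{Re}[(y\cdot o_i)^*(x\cdot e_j)]$. The linearized estimator is

$$y\cdot g=\frac1{N_s}\sum_iY_{ii}-\frac1{N_s(N_s-1)}\sum_{i\ne j}Y_{ij}.$$

A product in which some sample occurs only once has mean zero. The variance is therefore at most $\mathbb EY_{11}^2/N_s+2\mathbb EY_{12}^2/[N_s(N_s-1)]$. With equation (7),

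$$\mathbb Eg=Kx,\qquad\operatorname{Cov}g\preceq\frac\beta{N_s}(x^TQx)\,S.\tag{13}$$

**Choice of parameters.** Choose a basis in which $B=I$ and $K=\operatorname{diag}(h_j)$. Directions in the common kernel neither affect $g$ nor receive updates, so we drop them. Admissibility gives $\mu\le h_j\le\omega_d$ with $\mu=\omega_1/(24\chi)$.

We weaken equation (13) to $\operatorname{Cov}g\preceq(x^TQ'x)S'/N_s$, with one of $Q',S'$ diagonal. With $w_j=Q'_{jj}S'_{jj}$, we need constants

$$L\ge\max_jh_j,\qquad a\ge\sum_jw_j/h_j,\qquad b\ge\sum_jw_j/h_j^2.$$

*Choice I.* Take $Q'=\beta WK$ and $S'=S$. The two sums are $\beta W\operatorname{tr}(B^{-1}S)$ and $\beta W\operatorname{tr}(K^+S)$. We may thus take $L=W$, $a=\beta Wd_\lambda$ and $b=\beta D'$.

*Choice II.* Take $Q'=\beta Q$ and $S'=B$. In the original coordinates, the second sum is $\beta\operatorname{tr}(QK^-BK^-)$, where $K^-y$ is the solution of $Kx=y$ with the least $B$-norm. For $y$ in the range of $K$,

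$$\|K^-y\|_B^2\le\|K^+y\|_B^2\le24\chi\|K^+y\|_S^2.$$

We may thus take $L=\omega_d$, $b=24\beta\chi D$ and $a=Lb$.

The Cauchy–Schwarz inequality gives $Q\succeq\omega_1K$, so in both cases $\beta\omega_1K\preceq Q'\preceq\beta WK$. Set

$$\delta=\frac1{L+8a/N_s},\qquad r^2=\frac{\mu\delta}{2+8b/N_s},\qquad T=\left\lceil\frac{\ln(24W/\omega_1)}r\right\rceil.\tag{14}$$

Then $1/r$ is $\mathcal O(T_{\rm I})$ or $\mathcal O(T_{\rm II})$, respectively.

**One noiseless mode.** We use the potential of ref. 14. Let $\rho=1-r$, and consider a mode of curvature $h$, with all variables measured from $\theta_*$. Put $x=(u+rv)/(1+r)$ and $\bar v=\rho v+rx$. One step gives $u'=(1-\delta h)x$ and $v'=\bar v-rhx/\mu$.

Let $\Phi=u^2+\mu v^2/h$. Convexity and $h\ge\mu$ give $\mu\bar v^2/h\le\rho\mu v^2/h+rx^2$. The identity $r\bar v=x-\rho u$ gives $-2r\bar vx\le-2x^2+\rho(u^2+x^2)$. Together they yield

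$$\mu v'^2/h\le\rho\Phi-x^2+r^2hx^2/\mu.$$

Since $\delta h\le1$, we have $u'^2\le(1-\delta h)x^2$. Since also $r^2/\mu\le\delta/2$,

$$\Phi'\le\rho\Phi-\tfrac12\delta hx^2.\tag{15}$$

Moreover $x^2\le(1+r^2h/\mu)\Phi\le\frac32\Phi$. The start $u_0=v_0=x_0$ has $\Phi_0\le2x_0^2$, so

$$x_t^2\le3\rho^tx_0^2.\tag{16}$$

Let $G_t(h)$ be the value of $x_t$ for the start $(u_0,v_0)=(-\delta,-r/\mu)$. This is the response to a unit of gradient noise. Summing equation (15) gives

$$\sum_{t\ge0}\rho^{-t-1}G_t(h)^2\le\frac{2\Phi_0}{\delta h}=\frac{2\delta}h+\frac{2r^2}{\mu\delta h^2}.\tag{17}$$

**Noise feedback.** We close the estimate with a renewal inequality, a device used for stochastic gradient descent in ref. 22. The linearized iterate is

$$x_t=x_t^0+\sum_{t'<t}G_{t-1-t'}\,\xi_{t'},$$

where $x_t^0$ is the noiseless solution, $G_t=\operatorname{diag}G_t(h_j)$ and $\xi_t=g_t-Kx_t$. The $\xi_t$ are martingale differences, and one of $Q',S'$ is diagonal. Hence $V_t=\mathbb E\,x_t^TQ'x_t$ obeys

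$$V_t\le(x_t^0)^TQ'x_t^0+\sum_{t'<t}\Gamma_{t-1-t'}V_{t'},\qquad\Gamma_t=\frac1{N_s}\sum_jw_jG_t(h_j)^2.\tag{18}$$

Equations (14) and (17) give

$$\sum_t\rho^{-t-1}\Gamma_t\le\frac{2\delta a}{N_s}+\frac{2r^2b}{\mu\delta N_s}\le\frac12.$$

By equation (16), the first term of equation (18) is at most $3\beta W\rho^tx_0^TKx_0$. Induction on $t$ then gives $V_t\le6\beta W\rho^tx_0^TKx_0$. Therefore

$$\mathbb E\,x_t^TKx_t\le6\,\frac W{\omega_1}\,\rho^t\,x_0^TKx_0,\tag{19}$$

which is at most $\frac14x_0^TKx_0$ at $t=T$.

**Nonlinear networks.** By the constant-rank theorem, the parameters near $\theta_*$ that represent the ground state form a manifold $\mathcal M$ with tangent spaces $\ker S$. Let $\bar\theta$ be a point of $\mathcal M$ nearest to $\theta$, and put $x=\theta-\bar\theta$. The vector $x$ is normal to $\mathcal M$, so $f(\theta)\ge c_1|x|^2$ for some $c_1>0$. Also $f(\theta)=x^TKx+o(|x|^2)$ as $\theta\to\theta_*$.

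An epoch has finitely many possible sample histories $\mathcal B$. Each defines a $C^2$ map $F_{\mathcal B}:\theta\mapsto\theta_T$, and its probability is continuous in $\theta$. On $\mathcal M$ the local energy is constant, so $F_{\mathcal B}$ fixes $\mathcal M$ pointwise. Taylor expansion about $\bar\theta$ gives

$$F_{\mathcal B}(\theta)=\bar\theta+F'_{\mathcal B}(\theta_*)x+o(|x|).$$

The derivative $F'_{\mathcal B}(\theta_*)$ is exactly the linearized run. Equation (19) thus implies

$$\mathbb Ef(\theta_T)\le\tfrac14x^TKx+o(|x|^2)\le\tfrac12f(\theta)$$

in a small ball around $\theta_*$. The admissible matrices form a compact set, so one ball serves for all of them.

In this ball, $|F_{\mathcal B}(\theta)-\theta|\le C\sqrt{f(\theta)}$. Stop the process at the first epoch that ends outside the ball. Iterating equation (10) bounds the expected total displacement by $C\sum_n2^{-n/2}\sqrt{f(\theta)}$. By Markov's inequality, the probability of leaving tends to zero as the start approaches $\theta_*$. This proves Theorem 1.

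**Inexact networks.** In the setting of the corollary, $\mathcal M$ lies in the plane $\zeta=0$. Completing the square turns the quadratic energy error into $x^TKx+c_2\zeta^2$, with $c_2>0$ and $x$ measured from its minimizer at fixed $\zeta$. The mean gradient is still $Kx$.

Under Choice I, each $V_{t'}$ in equation (18) is replaced by $V_{t'}+\beta Wc_2\zeta^2$. The same induction gives

$$\mathbb E\,x_t^TKx_t\le6\rho^tx_0^TKx_0+c_2\zeta^2.$$

The Taylor argument now yields $\mathbb Ef(\theta_T)\le(\frac14+o(1))f(\theta)+2c_2\zeta^2$. Since $f_{\min}\ge(1-o(1))c_2\zeta^2$, the corollary follows.

### Oscillator models

**Hamiltonian and ansatz.** Take coordinates $q,y\in\mathbb R^d$ and annihilation operators $\hat a=q/2+\nabla_q-\theta_*$ and $\hat c=y/2+\nabla_y$. For a positive definite matrix $K$ with smallest eigenvalue $\omega_1$, let

$$\mathcal H=\hat a^\dagger K\hat a+\sqrt\Lambda\,(\hat a^\dagger\!\cdot\hat c+\hat c^\dagger\!\cdot\hat a)+\frac{2\Lambda}{\omega_1}\hat c^\dagger\!\cdot\hat c,\qquad\psi_\theta=e^{\theta\cdot q-(|q|^2+|y|^2)/4}.\tag{20}$$

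The one-particle matrix is positive definite, so $\psi_{\theta_*}$ is the unique ground state and $E_0=0$.

Under the Born distribution, $o=q-2\theta$ and $y$ are independent standard Gaussian vectors. With $x=\theta-\theta_*$, we have $\hat a\psi_\theta=x\psi_\theta$ and $\hat c\psi_\theta=0$. It follows exactly that

$$E_\theta=x^TKx,\qquad E_{\rm loc}-E_\theta=o\cdot Kx+\sqrt\Lambda\,y\cdot x.\tag{21}$$

Thus $S=I$, $Q=K^2+\Lambda I$ and $\beta=5$. The optimizer observes $o$ but not $y$. Samples without local energies carry no information about $\mathcal H$.

**Hidden chain.** Let $\mathcal L$ be the $k\times k$ tridiagonal matrix with diagonal $(2,\dots,2,1)$ and off-diagonal entries $-1$. Its eigenvalues are $4\sin^2[(2j-1)\pi/(4k+2)]$ for $j=1,\dots,k$. Put $M=I-\mathcal L/4$ and $\tau=(1,\dots,1)^T/\sqrt k$. Then $0\preceq M\preceq I$ and $(I-M)\tau=\mathbf e_1/(4\sqrt k)$.

Let $Z\in\mathbb R^{d\times k}$ have independent $\mathcal N(0,1/d)$ entries and columns $z_j$. Set

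$$K=I-ZMZ^T,\qquad\theta_*=Z\tau.\tag{22}$$

The family consists of all $Z$ in the event $\mathcal G=\{\|Z^TZ-I\|\le1/(18k^2)\}$. Since $\mathbb E\|Z^TZ-I\|_F^2=k(k+1)/d$, this event has probability at least $9/10$ for large $k_0$.

On $\mathcal G$, we have $\omega_d=1$, and $\omega_1$ is within $1/(18k^2)$ of $\sin^2[\pi/(4k+2)]$. Hence $k^2\le\kappa\le18k^2$. At most $k$ eigenvalues of $K$ differ from 1, so $D=d+\Lambda\operatorname{tr}K^{-2}$ lies in $[\Lambda d,3\Lambda d]$. Also $W/\omega_1\le\kappa+\Lambda\kappa^2$.

**Upper bound.** By equation (21), the linearized dynamics is exact in these models. Take $\lambda=1$, $B=2I$ and Choice II, using the bounds just stated. The initial error is at most $1.03\,\kappa\omega_1$. Equation (19) and Markov's inequality give Theorem 2(b).

### Lower bound

Below, $C$ denotes absolute constants. Fix the internal randomness of the optimizer. Let $\theta_0,\dots,\theta_{n-1}$ be its queries and $\theta_n$ its output, with $n\le k\Lambda d$. Put $\tilde\theta_t=\theta_t/(1+|\theta_t|)$.

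**Regularized answers.** Call $\theta$ *close* if $|x|\le(1+|\theta|)/20$. A successful output is close. For every $Z$, define a modified answer as follows. It consists of $o$ and a Gaussian variable with mean $o\cdot Kx$ and standard deviation

$$\Sigma=\sqrt\Lambda\,\max\{|x|,(1+|\theta|)/20\}.$$

On $\mathcal G$, the true and modified runs can be coupled to agree until the first close point is chosen. It suffices to bound the probability that some $\theta_t$ is close in the modified run.

**Information in one answer.** Let $p_t$ be the likelihood of the first $t$ answers. Let $\hat z_j=\sqrt d\,z_j$, which is a standard Gaussian vector, and define $\mathcal F_j(t)=\mathbb E|\nabla_{\hat z_j}\ln p_t|^2$. The scores of successive answers are martingale differences. The Fisher information of a Gaussian then gives

$$\mathcal F_j(t+1)-\mathcal F_j(t)=\frac1d\,\mathbb E\left[\frac{\|J_j\|_F^2}{\Sigma^2}+2|\nabla_{z_j}\ln\Sigma|^2\right],\tag{23}$$

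where $J_j=\partial(Kx)/\partial z_j$ at fixed $\theta=\theta_t$. Differentiating equation (22),

$$J_j=-(\tau+MZ^Tx)_j\,I+\tau_jZMZ^T-ZM\mathbf e_jx^T,$$

$$\tau+MZ^Tx=\frac{\mathbf e_1}{4\sqrt k}+MZ^T\theta-M(Z^TZ-I)\tau.$$

We use four bounds. The matrix $M$ is tridiagonal with norm at most 1. Next, $\tau_j^2\|ZMZ^T\|_F^2\le\|Z\|^4$, whose mean is at most $C$. Further, $\Sigma^2\ge\Lambda|x|^2$ and $\Sigma^2\ge\Lambda(1+|\theta|)^2/400$. Finally, $|\nabla_{z_j}\ln\Sigma|\le20$ almost everywhere. Equation (23) becomes

$$\mathcal F_j(t+1)-\mathcal F_j(t)\le\frac C\Lambda\Big[\mathbf 1_{j=1}+\sum_{|i-j|\le1}\mathbb E(z_i\cdot\tilde\theta_t)^2+\frac{k^2+\Lambda}d\Big].\tag{24}$$

For $j>1$, information about $z_j$ thus accumulates quickly only once the queries overlap with it or with a neighbour.

**Overlaps.** Condition on the first $t$ answers and on all columns except $z_j$. The posterior $\nu$ of $\hat z_j$ has a positive, locally Lipschitz density proportional to $p_t$ with respect to the standard Gaussian measure $\nu_0$. The Gaussian logarithmic Sobolev inequality [23] states that

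$$\mathrm{KL}(\nu\|\nu_0)\le\tfrac12\mathbb E_\nu|\nabla_{\hat z_j}\ln p_t|^2.$$

The entropy inequality states that $\mathbb E_\nu\varphi\le\mathrm{KL}(\nu\|\nu_0)+\ln\mathbb E_{\nu_0}e^\varphi$. Apply it to $\varphi=\frac14\max_{t'\le t}(\hat z_j\cdot\tilde\theta_{t'})^2$, for which $\mathbb E_{\nu_0}e^\varphi\le\sqrt2(n+1)$. Averaging over the conditioning gives

$$\mathbb E\max_{t'\le t}(z_j\cdot\tilde\theta_{t'})^2\le U_j(t):=\frac{2\mathcal F_j(t)+4\ln[\sqrt2(n+1)]}d.\tag{25}$$

**Propagation along the chain.** Let $\epsilon=\{k^2+\Lambda+4\ln[\sqrt2(n+1)]\}/d$. Since $d\ge\Lambda e^k$, we have $\epsilon\le e^{-k/2}$ for large $k_0$. Equations (24) and (25) give $U_j(0)\le\epsilon$ and

$$U_j(t+1)\le U_j(t)+\frac{C_1}{\Lambda d}\Big[\mathbf 1_{j=1}+\sum_{|i-j|\le1}U_i(t)+\epsilon\Big],$$

with an absolute constant $C_1\ge1$. By induction,

$$U_j(t)\le(e^{-j}+\epsilon)\Big(1+\frac{8C_1}{\Lambda d}\Big)^t.$$

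Take $c=1/(32C_1)$. For $n\le ck\Lambda d$, it follows that $\sum_{j>k/2}U_j(n)\le ke^{-k/4}$.

On $\mathcal G$, a close point has $|\theta|\le1.12$ and $|x|\le0.106$. Write $Z^T\theta=\tau+(Z^TZ-I)\tau+Z^Tx$. The last $k/2$ entries of this vector have norm at least $0.58$, so $\sum_{j>k/2}(z_j\cdot\tilde\theta)^2>1/16$.

By Markov's inequality, the probability that $\mathcal G$ holds and some $\theta_t$ is close is at most $16ke^{-k/4}\le1/10$. Average over the internal randomness and condition on $\mathcal G$. The success probability is then at most $1/9$ for some member of the family, which proves Theorem 2(a).

### Behaviour of MinSR

**Oscillators.** Put $n=N_s-1$. An orthogonal change of the sample index turns the centred batch into an $n\times d$ standard Gaussian matrix $\mathcal O_n$. By equation (21), one step is

$$x'=x-\eta\,\mathcal O_n^+\mathcal O_nKx-\eta\sqrt\Lambda\,|x|\,\mathcal O_n^+\xi,$$

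where $\xi$ is an independent standard Gaussian vector. Rotation invariance and the mean of an inverse Wishart matrix give

$$\mathbb E\,\mathcal O_n^+\mathcal O_n=\frac ndI,\qquad\mathbb E\,\mathcal O_n^+(\mathcal O_n^+)^T=\frac n{d(d-n-1)}I\succeq\frac n{d^2}I.$$

Since $\operatorname{tr}K^{-1}\ge d$,

$$\mathbb E\,x'^TK^{-1}x'\ge x^TK^{-1}x+\frac{\eta n}d(\eta\Lambda-2)|x|^2.$$

Convergence in mean square therefore requires $\eta<2/\Lambda$. The mean of the softest mode is then multiplied at each step by $1-\eta n\omega_1/d\ge1-6n/(D\kappa)$. Reducing it by a factor $e$ takes at least $D\kappa/(12n)$ steps. This proves Theorem 2(c).

**Paramagnet.** At $\theta=0$ in model (12), write $s=(s_1,\dots,s_d)$. Then $o=\alpha(s_0)s$ and $e=[2\alpha(s_0)-\alpha(-s_0)]s=\gamma(s_0)\,o$, with $\gamma(1)=-8$ and $\gamma(-1)=1.9$. Hence $S=50.5\,I$, $K=91\,I$ and $Q=212.5\,I$. The value $\beta=8$ follows from $\langle(y\cdot s)^2(x\cdot s)^2\rangle\le3|x|^2|y|^2$.

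Let $O$ be the uncentred batch matrix, which does not depend on $\theta$. Let $\mathsf G=OO^T$, let $\Pi=I-\mathbf 1\mathbf 1^T/N_s$, and let $\mathsf C$ be the diagonal matrix of the $\gamma_i$. Equation (1) gives $\mathbb E\,\delta\theta=-\eta R\theta+\mathcal O(|\theta|^2)$. The matrix $R$ commutes with all signed permutations of the coordinates, so it is a scalar, with

$$Rd=\mathbb E\operatorname{tr}\big[\mathsf C\,\mathsf G\,\Pi(\Pi\mathsf G\Pi+N_s\lambda)^+\Pi\big].\tag{26}$$

As $d\to\infty$, $\mathsf G/d$ tends to $\operatorname{diag}(\alpha_i^2)$. By Hoeffding's inequality, any fixed deviation has probability exponentially small in $d$. The trace is always bounded by a polynomial in $d$. For $\lambda>0$ this is immediate. For $\lambda=0$ it holds because $N_s^2\Pi\mathsf G\Pi$ is a positive semidefinite integer matrix, whose non-zero eigenvalues have product at least 1. We may therefore pass to the limit in equation (26).

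For positive definite $\mathsf G$,

$$\mathsf G\Pi(\Pi\mathsf G\Pi)^+\Pi=I-\frac{\mathbf 1\mathbf 1^T\mathsf G^{-1}}{\mathbf 1^T\mathsf G^{-1}\mathbf 1}.$$

It follows that

$$Rd\to N_s\,\mathbb E[\gamma_1(1-\pi_1)],\qquad\pi_1=\alpha_1^{-2}\Big/\sum_i\alpha_i^{-2}.$$

If the first sample has $s_0=1$, then with probability at least $1/2$ so does another, and in that case $\pi_1\le1/2$. The limit is thus at most $\frac12N_s(-8/4+1.9)<0$, and $R<0$ for large $d$.

Since $f(\theta)=91|\theta|^2(1+o(1))$, Jensen's inequality gives

$$\mathbb Ef(\theta+\delta\theta)\ge(1+\eta|R|)^2f(\theta)(1-o(1)).$$

This exceeds $f(\theta)$ for small $\theta\neq0$.

SPRING with momentum $\mu_{\rm S}$ adds $\mu_{\rm S}(I-P_t)$ times the previous direction to the MinSR direction, where $P_t=\overline O^T(\overline O\,\overline O^T+\lambda)^+\overline O$. By the same symmetry, $\mathbb EP_t=\bar pI$ with $0\le\bar p\le1$. The linearized means obey

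$$\phi_t=\mu_{\rm S}(1-\bar p)\phi_{t-1}+|R|\theta_t,\qquad\theta_{t+1}=\theta_t+\eta\phi_t,$$

with $\phi_{-1}=0$. Hence $|\theta_t|\ge(1+\eta|R|)^t|\theta_0|$, which completes the proof of Theorem 3.
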